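\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\softO}{\widetilde{O}}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}
\title{Residues and equidimensional decomposition\\ in quadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a polynomial $(p\times s)$-matrix $F$ on a smooth quasi-affine
variety, and the locus $Z$ where its rank is less than $p$. No genericity
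is assumed, so that for $p=1$ the set $Z$ is an arbitrary algebraic set.
We prove that an endpoint of a homotopy is an isolated solution if, and
only if, certain sums of residues over the paths converging to it have no
pole.

This criterion yields a probabilistic algorithm which computes a generic
fiber of every equidimensional component of $Z$ in time quadratic in a
geometric degree of the input. For systems of $n$-variate polynomials of
degree $d$, the dominant factor in the cost of equidimensional
decomposition drops from $d^{3n}$ to $d^{2n}$. For the isolated points of a
determinantal system on a smooth complete intersection, the exponent of the
root count drops from six to two.
\end{abstract}

\section{Introduction}

Consider a polynomial matrix $F$ with $p$ rows and $s$ columns on a smooth
quasi-affine variety $V$ of pure dimension $r$, and put
\[
Z:=\{x\in V\mid \rk F(x)<p\}.
\]
We make no assumption on $F$. The components of $Z$ may have different
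dimensions, may meet each other, and may be multiple. If $p=1$ and
$V=\A^n$, then $Z$ is the solution set of an arbitrary polynomial system.

Let $Z^{(j)}$ be the union of the irreducible components of $Z$ of
codimension $j$ in $V$. To compute the \emph{equidimensional decomposition}
of $Z$ means here, as in \cite{Lec03}, to compute for each $j$ the finite
set in which $Z^{(j)}$ meets a generic affine subspace of codimension
$r-j$. These \emph{generic fibers} are the witness sets of numerical
algebraic geometry \cite{SW05}. They give the dimension and the degree of
each $Z^{(j)}$, and all the isolated points of $Z$.

It is not hard to compute finite sets which contain the generic fibers. The
expensive task is to discard the extra points, which lie on components of
larger dimension. We show that they can be recognized, all at once, from
the curve that produced them.

\subsection{Contributions}

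Reduced regular sequences are solved by the Kronecker algorithm in time
quadratic in their geometric degree \cite{GLS01}; see also \cite{HL21}. The
same exponent is known for generic degeneracy loci \cite{BGHLMS15}. For
arbitrary systems it has remained out of reach. The algorithm of Lecerf
\cite{Lec03} is cubic in the degrees of the intermediate systems, counted
with multiplicities, and we know of no later improvement of this exponent.
Jeronimo, Krick, Sabia and Sombra \cite{JKSS04} compute more, namely Chow
forms, within an unspecified polynomial bound. For sparse systems we refer
to \cite{HJS25}, and for bounds in terms of complexity classes to
\cite{AGOS26}.

Our main result, Theorem~\ref{t:main}, establishes the exponent two in
general. If the input polynomials have $n$ variables and degree at most
$d$, and are given by a circuit of size $L$, we compute the equidimensional
decomposition of $Z$ in time
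\[
L(snd)^{O(1)}\delta^2 .
\]
The invariant $\delta$ is the largest degree of a chain of generic
degeneracy loci attached to $(V,F)$, and of the intermediate varieties
defining $V$. For a polynomial system it is at most the B\'ezout number.
The constants in the bound are absolute; in particular $n$ is not fixed.

For the isolated points of a determinantal system with root count $C$,
Hauenstein, Safey El Din, Schost and Vu \cite{HSSV21} obtain a cost which
contains the factor $\binom{s}{p}C^6$. When the ambient variety is a smooth
complete intersection, Corollary~\ref{c:det} replaces this factor by $C^2$.

The new ingredient is Theorem~\ref{t:crit}, a criterion for an endpoint of
a homotopy to be an isolated solution. Earlier algorithms either test
membership in the components of larger dimension \cite{Lec03,SW05} or
analyze the local ring of the point \cite{BHPS09,HSSV21}; a one-sided test
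of the second kind was recently given in \cite{BS26}. Our criterion uses
only the values of a Jacobian determinant along the paths, where the system
is nonsingular.

Its proof has classical sources. One implication is the regularity of the
trace of a holomorphic form \cite{Gri76}. The other adapts to maximal
minors the duality between residues and Bezoutians \cite{SS75}. Bezoutians
were applied to geometric decomposition, in a different way, in
\cite{EM99}. A related characterization of isolated zeros of square
systems, by non-membership of the Jacobian in the ideal, is in
\cite{Hic08}.

Section~\ref{s:geom} contains the geometry and Section~\ref{s:ex} two
examples. The algorithm is given in Section~\ref{s:alg}. It follows the
pattern of symbolic homotopy methods \cite{HKPSW00,RRS00,HSSV21}, and calls
the main algorithm of \cite{BGHLMS15} and the Newton operator of
\cite{GLS01}. The applications are in Section~\ref{s:app}.

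\subsection{Notions and notations}

Varieties are complex. The degree of a locally closed subset of $\A^n$ is
the sum of the degrees of the irreducible components of its closure. It
satisfies the B\'ezout inequality \cite{Hei83}. We write
\[
V=\{G_1=\dots=G_c=0\}_H
\]
for the set of common zeros of $G_1,\dots,G_c\in\C[X_1,\dots,X_n]$ at which
$H$ does not vanish. We always suppose that $V$ is nonempty and smooth, and
that $G_1,\dots,G_c$ is a \emph{reduced regular sequence} outside
$\{H=0\}$. This means that it is regular in $\C[X_1,\dots,X_n]_H$ and that
its initial segments generate radical ideals there. Thus $r=n-c$. The case
$c=0$ is allowed. We let $\delta_G$ be the largest degree of the sets
$\{G_1=\dots=G_k=0\}_H$, for $0\le k\le c$.

A \emph{geometric resolution} of a finite set $S\subset\A^n$ consists of a
separable polynomial $\Pi\in\Q[T]$ and of $R_1,\dots,R_n\in\Q[T]$ of
smaller degree, such that $\tau\mapsto(R_1(\tau),\dots,R_n(\tau))$ maps the
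roots of $\Pi$ bijectively onto $S$. The function $\tau$ on $S$ is its
\emph{parameter}.

Time is the number of arithmetic operations and equality tests in $\Q$, and
$\softO$ hides logarithmic factors. Circuits divide only by nonzero
constants. For fast polynomial arithmetic, including greatest common
divisors, Pad\'e approximation and Hensel lifting, we refer to \cite{GG13}.

Auxiliary parameters are called \emph{generic} if they are chosen one after
the other, each outside a proper Zariski closed set which depends on the
input and on the previous choices.

\section{Degeneracy loci and residues}\label{s:geom}

\subsection{The degrees of a matrix}

We count solutions by means of the following standard fact.

\begin{lemma}\label{l:count}
Let $\pi:Y\to\A^k$ be a morphism, with $Y$ of pure dimension $k$. Then the
generic fiber of $\pi$ is finite, and its cardinality bounds the number of
isolated points of every fiber.
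\end{lemma}
\begin{proof}
Finiteness is a dimension count. Near an isolated point of a fiber, $\pi$
is open for the Euclidean topology. Hence disjoint neighborhoods of the
isolated points of a fiber all meet every nearby fiber.
\end{proof}

Fix $0\le i\le r$. Let $\Lambda\subset\A^n$ be given by $r-i$ affine
equations, and let $B\in\C^{s\times(p+i-1)}$ and
$A\in\C^{p\times(p+i-1)}$. Consider the system
\begin{equation}\label{e:system}
x\in V\cap\Lambda,\qquad [\lambda]\in\PP^{p-1},\qquad
\lambda\,(F(x)B-A)=0,
\end{equation}
where $\lambda$ is a row vector. For fixed $(x,[\lambda])$ it imposes
$r+p-1$ independent affine conditions on $(\Lambda,B,A)$. So
Lemma~\ref{l:count} applies to the projection of the total space of
solutions to the space of parameters.

We define $\delta_i(V,F)$ as the number of solutions of \eqref{e:system}
for generic $(\Lambda,B,A)$. As this number is finite, $[\lambda]$ is
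determined by $x$. Hence $\delta_i(V,F)$ is also the degree of the generic
degeneracy locus
\[
\{x\in V\mid\rk(F(x)B-A)<p\}.
\]
In particular $\delta_0(V,F)=\deg V$. The \emph{degree of the input} is
\[
\delta:=\max\{\delta_G,\ \delta_0(V,F),\dots,\delta_r(V,F)\}.
\]
If all polynomials have degree at most $d\ge1$, the bihomogeneous B\'ezout
theorem gives $\delta_i(V,F)\le\binom{p+i-1}{i}d^{\,n}$. Thus $\log\delta$
is polynomially bounded in $p$, $n$ and $d$.

The next lemma reduces the decomposition of $Z$ to the search for isolated
points of loci of expected dimension zero.

\begin{lemma}\label{l:slice}
Let $0\le j\le r$, let $\Lambda$ be a generic affine subspace of
codimension $r-j$, and let $B\in\C^{s\times(p+j-1)}$ be generic. Put
$X:=V\cap\Lambda$ and $M:=FB$.
\begin{enumerate}
\item[(i)] $X$ is smooth of pure dimension $j$. The equations of $V$,
followed by those of $\Lambda$, form a reduced regular sequence outside
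$\{H=0\}$ whose intermediate degrees are at most $\delta_G$.
\item[(ii)] $\delta_i(X,M)\le\delta_i(V,F)$ for $0\le i\le j$.
\item[(iii)] $Z^{(j)}\cap\Lambda$ consists of those isolated points of
$\{x\in X\mid\rk M(x)<p\}$ which belong to $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Bertini's theorem and the B\'ezout inequality. The
finite set counted by $\delta_i(X,M)$ is the solution set of an instance of
\eqref{e:system}, so (ii) follows from Lemma~\ref{l:count}.

The subspace $\Lambda$ misses $Z^{(i)}$ for $i>j$. For $i<j$ it misses
$Z^{(i)}\cap Z^{(j)}$, and $Z^{(i)}\cap\Lambda$ has no isolated point.
Hence $Z^{(j)}\cap\Lambda$ is the set of isolated points of $Z\cap X$.

If $x\in X\setminus Z$, the linear map $B\mapsto F(x)B$ is onto, and the
matrices of rank less than $p$ have codimension $j$ in its target. Since
$\dim X=j$, for generic $B$ only finitely many $x\in X\setminus Z$ satisfy
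$\rk M(x)<p$. Adding finitely many points outside the closed set $Z\cap X$
does not affect which of its points are isolated. This proves (iii).
\end{proof}

\subsection{Simple points and the homotopy curve}\label{ss:curve}

For the rest of this section, $X\subset\A^n$ is a variety of the same kind
as $V$, of dimension $j\ge1$. We put $q:=p+j-1$ and consider a polynomial
$(p\times q)$-matrix $M$.

We shall use \emph{Cramer's rule} in the following form. If $q+1$ vectors
of length $q$ over a field satisfy a nontrivial linear relation, then the
vector of their signed maximal minors is a multiple of the vector of
coefficients of the relation.

Let $z=(z_1,\dots,z_j)$ be local analytic coordinates on $X$, let
$\partial_i:=\partial/\partial z_i$, and let $M^{[k]}$ be $M$ without its
$k$-th row. If $\lambda\ne0$ and $\lambda M(z)=0$, Cramer's rule gives a
scalar $J(z,\lambda)$ such that
\begin{equation}\label{e:J}
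(-1)^k\det\begin{bmatrix}
\lambda\,\partial_1M(z)\\ \vdots\\ \lambda\,\partial_jM(z)\\ M^{[k]}(z)
\end{bmatrix}=\lambda_k\,J(z,\lambda)\qquad(1\le k\le p).
\end{equation}
It is homogeneous of degree $j-1$ in $\lambda$. We call the point $z$
\emph{simple} if $J(z,\lambda)\neq0$. In this case $\rk M(z)=p-1$, so
$[\lambda]$ is unique.

Consider the incidence variety
\[
Y:=\{(x,[\lambda],A)\in X\times\PP^{p-1}\times\C^{p\times q}\mid
\lambda(M(x)-A)=0\}
\]
and its projection $\pi$ to $\C^{p\times q}$. It is an affine bundle over
$X\times\PP^{p-1}$, hence smooth of pure dimension $pq$. On the chart
$\lambda_k=1$ we may take as coordinates $z$, the other entries of
$\lambda$, and $A^{[k]}$. The remaining row of $A$ is then
$\lambda M(z)-\sum_{l\ne k}\lambda_lA_l$, where $A_l$ is the $l$-th row.
Differentiating it, we find:
\begin{equation}\label{e:jac}
\text{in this chart, the Jacobian determinant of $\pi$ is $\pm J$, formed
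for $M-A$.}
\end{equation}

By generic smoothness, $\pi$ is a finite unramified covering over a dense
Zariski open set $U$. Its degree is $\nu:=\delta_j(X,M)$, possibly zero.
The locus in $Y$ where the first $p-1$ columns of $M(x)-A$ are dependent is
nowhere dense. Shrinking $U$, we may assume that it has no point over $U$.

Fix $A\in U$ and put
\[
Z_t:=\{x\in X\mid\rk(M(x)-tA)<p\}.
\]
For all $t$ with $tA\in U$, a cofinite set containing $1$, the set $Z_t$
consists of $\nu$ simple points. The \emph{homotopy curve}
$\Gamma\subset\A^1\times\A^n$ is the closure of the union of these sets
$\{t\}\times Z_t$.

\begin{lemma}\label{l:curve}
$\deg\Gamma\le\delta_j(X,M)+p\,\delta_{j-1}(X,M)$.
\end{lemma}
\begin{proof}
For a rational function $\varphi$ on $\Gamma$, let $h(\varphi)$ be its
number of poles, with multiplicities, on the smooth projective model of
$\Gamma$. Let $y$ be a generic linear form in $x$. Then
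$\deg\Gamma\le h(t)+h(y)$ and $h(t)=\nu$, so it remains to bound $h(y)$.

For generic $\beta\in\C$, the variety $X':=X\cap\{y=\beta\}$ is smooth of
pure dimension $j-1$. The hyperplane $y=\beta$ meets $\Gamma$ in $h(y)$
distinct points, all with $tA\in U$. The part $Y'$ of $Y$ over $X'$ has
pure dimension $pq-1$. Consider the components of $Y'$ whose image under
$\pi$ is dense in a hypersurface. Raise the irreducible equation of each
such hypersurface to the degree of $\pi$ on the corresponding component,
and let $\Theta$ be the product of these powers.

The preimage in $Y'$ of a generic line $t\mapsto A_0+tA_1$ has $\deg\Theta$
points. The preimage of the line $t\mapsto tA$ has at least $h(y)$ isolated
points. Lemma~\ref{l:count}, applied to the family of all parametrized
lines, gives $h(y)\le\deg\Theta$.

Let $\deg_k\Theta$ be the degree of $\Theta$ in the entries of the $k$-th
row, and let $e_k$ be the $k$-th unit column vector. Take a generic row
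vector $b\in\C^q$ and then a generic $A_0$. The line $A_0+te_kb$ avoids any
fixed subvariety of codimension two and meets $\{\Theta=0\}$ transversally.
So its preimage in $Y'$ has $\deg_k\Theta$ points. At each of them
\[
\lambda(M(x)-A_0)=t\lambda_kb .
\]
We have $\lambda_k\neq0$ because $A_0\notin\pi(Y')$, so $t$ is determined
by $(x,[\lambda])$. Let $B'$ be a $(q\times(q-1))$-matrix whose columns
span $\ker b$. Then $\lambda(M(x)B'-A_0B')=0$. As $A_0B'$ is generic, this
system has finitely many solutions in $X'\times\PP^{p-1}$. By
Lemma~\ref{l:count} there are at most $\delta_{j-1}(X,M)$ of them.
Therefore
\[
h(y)\le\deg\Theta\le\sum_{k=1}^p\deg_k\Theta\le p\,\delta_{j-1}(X,M).
\qedhere
\]
\end{proof}

\subsection{A residue criterion for isolated points}\label{ss:crit}

The criterion holds for any polynomial family $M_t$ of
$(p\times q)$-matrices with the following property: for all but finitely
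many $t$, the set $Z_t:=\{x\in X\mid\rk M_t(x)<p\}$ is finite and all its
points are simple. The family $M-tA$ above is an example.

For small $t\ne0$ the points of $Z_t$ are the values of a finite set
$\Sigma$ of vectors of convergent Puiseux series in $t$, the
\emph{branches}. Each branch $Q$ has a left kernel vector $\lambda_Q$,
unique up to scaling. Fix $P\in Z_0$ and local coordinates $z$ centered at
$P$. Let $\Sigma_P$ be the set of branches which tend to $P$, and put
$J_Q:=J(Q,\lambda_Q)$, formed for $M_t$. For $w\in\C[[z]]$ and a form
$\mu(\lambda)$ of degree $j-1$, define
\[
\rho_P(w,\mu):=\sum_{Q\in\Sigma_P}\frac{w(Q)\,\mu(\lambda_Q)}{J_Q}.
\]
The terms do not depend on the scaling of $\lambda_Q$. Since $\Sigma_P$ is
stable under conjugation of Puiseux series, the sum lies in $\C((t))$.

Write $\cO:=\C[[t]]$. The map $\rho_P$ is bilinear and extends to
$w\in\cO[[z]]$. The coordinates $z_i(Q)$ have positive order, so
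$\rho_P(w,\mu)\in\cO$ as soon as $w$ lies in a sufficiently high power of
the ideal $(z_1,\dots,z_j)$. Consequently, if $\rho_P$ takes values in
$\cO$ for all $w\in\C[z]$, it does so for all $w\in\cO[[z]]$.

\begin{theorem}\label{t:crit}
The point $P$ is isolated in $Z_0$ if, and only if, $\Sigma_P$ is nonempty
and $\rho_P(w,\mu)\in\cO$ for all $w\in\C[z]$ and all forms $\mu$ of degree
$j-1$.
\end{theorem}
\begin{proof}
\emph{Suppose that $P$ is isolated.} Every component of the locus
$\rk M_t(x)<p$ in $\A^1\times X$ has codimension at most $j$ \cite{EN62},
hence dimension at least one. A component through $(0,P)$ cannot lie in
$\{t=0\}$. Thus $\Sigma_P\neq\emptyset$.

Choose a coordinate ball $\Omega$ around $P$ with
$Z_0\cap\overline\Omega=\{P\}$. By compactness there is a polydisc $S$
around the origin of $\C\times\C^{p\times q}$ such that $M_t(z)-A'$ has
rank $p$ whenever $(t,A')\in S$ and $z\in\partial\Omega$. The manifold
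\[
\widetilde Y:=\{(z,[\lambda],t,A')\in\Omega\times\PP^{p-1}\times S\mid
\lambda(M_t(z)-A')=0\}
\]
has the same dimension as $S$, and its projection $\pi$ to $S$ is proper.
As in \eqref{e:jac}, the Jacobian determinant of $\pi$ in the chart
$\lambda_k=1$ is $\pm J$, formed for $M_t-A'$.

By the theorems of Remmert and Sard, the critical values of $\pi$ form a
nowhere dense analytic subset $S'$ of $S$. Over $S\setminus S'$ the map
$\pi$ is a covering with finitely many sheets, say $m$. The sum $\Phi$ of
$w\mu/J$ over the fibers is holomorphic there. Let $K\subset S$ be compact.
The Cauchy--Schwarz inequality and a change of variables give
\[
\int_{K\setminus S'}|\Phi|^2\ \le\ m\sum_{k=1}^p\int_{K_k}|w\mu|^2<\infty .
\]
Here $K_k$ is the compact part of $\pi^{-1}(K)$ where $|\lambda_k|$ is the
largest of the $|\lambda_l|$, and the $k$-th integral is taken in the chart
$\lambda_k=1$.

A locally square integrable holomorphic function extends across a nowhere
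dense analytic set, so $\Phi$ is holomorphic on $S$. For small $t\ne0$ the
fiber over $(t,0)$ consists of the simple points given by $\Sigma_P$. Hence
$\rho_P(w,\mu)=\Phi(t,0)$ has no pole.

\medskip
\emph{Suppose conversely that $m:=\#\Sigma_P\ge1$ and that $\rho_P$ takes
values in $\cO$.} We regard $M_t$ as a matrix $M(z)$ over $\cO[[z]]$, and
we write branches in the coordinates $z$. Let $I\subset\cO[[z]]$ be the
ideal generated by the maximal minors $m_\sigma(z)$ of $M(z)$.

Introduce new variables $y=(y_1,\dots,y_j)$ and
$\kappa=(\kappa_1,\dots,\kappa_p)$. Call an element of $\cO[[z,y]][\kappa]$
\emph{admissible} if it is a form of degree $j-1$ in $\kappa$. Applying the
hypothesis to the coefficient of each monomial in $z$, we obtain
\begin{equation}\label{e:adm}
\sum_{Q\in\Sigma_P}\frac{f(z,Q,\lambda_Q)}{J_Q}\in\cO[[z]]
\qquad\text{for every admissible }f.
\end{equation}

Write
\[
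M(z)-M(y)=\sum_{i=1}^j(z_i-y_i)\,D_i(z,y),\qquad
D_i(y,y)=\partial_iM(y),
\]
with matrices $D_i$ over $\cO[[z,y]]$. Consider the $q+1$ row vectors
formed by $\kappa D_1,\dots,\kappa D_j$ and the $p$ rows of $M(z)$. Let
$N_i(z,y,\kappa)$ be the determinant of these vectors with $\kappa D_i$
omitted, taken with a sign to be fixed below. It is admissible. Laplace
expansion along the rows of $M(z)$ gives
\begin{equation}\label{e:laplace}
N_i=\sum_\sigma m_\sigma(z)\,n_{i,\sigma}(z,y,\kappa)
\end{equation}
with admissible $n_{i,\sigma}$.

Now substitute $(y,\kappa)=(Q,\lambda_Q)$ for some $Q\in\Sigma_P$. We work
in the domain $\C[[t^{1/g}]][[z]][1/t]$, where $g$ is a common denominator
for the exponents of the branches. Since $\lambda_QM(Q)=0$, the $q+1$
vectors satisfy the relation
\[
\sum_{i=1}^j(z_i-Q_i)\,\lambda_QD_i(z,Q)-\lambda_QM(z)=0 .
\]
By Cramer's rule their signed minors are the coefficients of this relation
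multiplied by a common factor $\Delta_Q(z)$. This factor lies in our
domain, because some entry of $\lambda_Q$ is a nonzero scalar. With
suitable signs, independent of $Q$, we thus have
\begin{equation}\label{e:cramer}
N_i(z,Q,\lambda_Q)=(z_i-Q_i)\,\Delta_Q(z),\qquad \Delta_Q(Q)=J_Q .
\end{equation}
The second equality comes from comparing the minors that omit a row of
$M(z)$ with \eqref{e:J}.

If $Q'\in\Sigma_P$ is different from $Q$, then $N_i(Q',Q,\lambda_Q)=0$ for
all $i$ by \eqref{e:laplace}. Choosing $i$ with $Q'_i\neq Q_i$, we get
$\Delta_Q(Q')=0$. Therefore
\[
e(z):=\sum_{Q\in\Sigma_P}\frac{\Delta_Q(z)}{J_Q}
\]
takes the value $1$ at every branch in $\Sigma_P$.

\medskip\noindent
\textbf{Claim.} \emph{The series $e$ is a unit of $\cO[[z]]$.}

\smallskip\noindent
\emph{Proof of the claim.} The divided difference
\[
\Delta:=\frac{N_1-N_1|_{z_1=y_1}}{z_1-y_1}
\]
is admissible. By \eqref{e:cramer}, $N_1(z,Q,\lambda_Q)$ vanishes for
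$z_1=Q_1$, so $\Delta(z,Q,\lambda_Q)=\Delta_Q(z)$. Hence $e\in\cO[[z]]$ by
\eqref{e:adm}. As $e(Q)=1$ for a branch $Q$ whose coordinates have positive
order, the constant term of $e$ is $1$. This proves the claim.

\medskip
For $1\le i\le j$ put $a_i(z_i):=\prod_{Q\in\Sigma_P}(z_i-Q_i)$. This
polynomial lies in $\cO[z_i]$ and is congruent to $z_i^m$ modulo $t$. Let
$\tilde a_i(z_i,y_i)$ be its divided difference, so that
$a_i(z_i)=(z_i-Q_i)\,\tilde a_i(z_i,Q_i)$ for all $Q\in\Sigma_P$. From
\eqref{e:cramer} and \eqref{e:laplace} we obtain
\[
a_i\,e=\sum_{Q\in\Sigma_P}
\frac{\tilde a_i(z_i,Q_i)\,N_i(z,Q,\lambda_Q)}{J_Q}
=\sum_\sigma m_\sigma(z)\sum_{Q\in\Sigma_P}
\frac{(\tilde a_i\,n_{i,\sigma})(z,Q,\lambda_Q)}{J_Q}.
\]
The inner sums lie in $\cO[[z]]$ by \eqref{e:adm}. Hence $a_ie\in I$, and
$a_i\in I$ by the claim. Setting $t=0$, we see that $z_1^m,\dots,z_j^m$
belong to the ideal of $\C[[z]]$ generated by the maximal minors of $M_0$.
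So $P$ is isolated in $Z_0$.
\end{proof}

\subsection{A global form of the criterion}

The algorithm cannot use different coordinates at each point. Let $G$
denote the sequence of $n-j$ equations of $X$, and let $\ell\in\C^p$ be a
column vector with $\lambda_Q\ell\neq0$ for all $Q\in\Sigma$. Consider the
square system
\begin{equation}\label{e:lagrange}
G(x)=0,\qquad\lambda M_t(x)=0,\qquad\lambda\ell=1
\end{equation}
in the $n+p$ unknowns $(x,\lambda)$. Let $\cJ$ be its Jacobian determinant,
and let $\cJ_Q$ be the value of $\cJ$ at the solution lying over $Q$.

\begin{corollary}\label{c:crit}
Let $\ell$ be generic, and let $u$ be a generic affine function on $\A^n$.
Then for every $P\in Z_0$ with $\Sigma_P\ne\emptyset$, the point $P$ is
isolated in $Z_0$ if, and only if,
\[
\sum_{Q\in\Sigma_P}\frac{u(Q)^k}{\cJ_Q}\in\cO\qquad\text{for all }k\ge0 .
\]
\end{corollary}
\begin{proof}
Extend $z$ to analytic functions near $P$ in $\A^n$. Then $(G,z)$ is a
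system of local coordinates of $\A^n$, in which the Jacobian matrix of
\eqref{e:lagrange} is block triangular. Expanding along the equation
$\lambda\ell=1$ and using \eqref{e:J}, we find
$\cJ=\gamma\cdot(\lambda\ell)\,J$ at the solutions, where $\gamma$ is a unit
of $\C[[z]]$ independent of $\ell$. By homogeneity, the sum in the
statement equals
\[
\rho_P\big(u^k/\gamma,\ (\lambda\ell)^{j-1}\big).
\]
If $P$ is isolated, it lies in $\cO$ by Theorem~\ref{t:crit}.

For fixed $k$, the polar part of this expression depends polynomially on
the coefficients of $u$ and $\ell$. Powers of affine functions span
$\C[X_1,\dots,X_n]$, whose image multiplied by $1/\gamma$ is dense in
$\C[[z]]$. The powers $(\lambda\ell)^{j-1}$ span the forms of degree $j-1$.
So if $P$ is not isolated, Theorem~\ref{t:crit} shows that for some $k$ the
polar part is a nonzero polynomial in $(u,\ell)$. A generic choice avoids
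its zeros. Only finitely many points $P$ have to be considered.
\end{proof}

\section{Examples}\label{s:ex}

In both examples $X=\A^2$, with coordinates $x,y$, and $P$ is the origin.

\subsection{An embedded point}

Let $p=1$ and $M_t=[\,x^2-t,\ xy-t\,]$. The set $Z_0$ is the line $x=0$.
The two branches $\pm(\sqrt t,\sqrt t)$ tend to $P$, and $J=-2x^2=-2t$ on
both. Hence $\rho_P(1,1)=-1/t$, and the pole reveals the line.

For $M_t=[\,x^2-t,\ y^2-t\,]$ the four branches are
$(\pm\sqrt t,\pm\sqrt t)$, and $J=-4xy$ again has order one in $t$. But now
$\rho_P(x^ay^b,1)$ equals $-t^{(a+b)/2-1}$ if $a$ and $b$ are odd, and is
zero otherwise. The poles cancel, and $P$ is isolated.

\subsection{A point of corank two}

Let $p=2$ and
\[
M_t=\begin{bmatrix}x&y&t\\ t&x&y\end{bmatrix}.
\]
Then $Z_0=\{P\}$. The branches are $t(\zeta,\zeta^2)$ with $\zeta^3=1$,
their kernel vectors are $(1,-\zeta)$, and $J=-3t\zeta^2$. Thus
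$\rho_P(1,\lambda_1)=\rho_P(1,\lambda_2)=0$, and there is no pole either
when $w$ vanishes at $P$. On the other hand, replacing $\mu$ by the
rational function $\lambda_2^2/\lambda_1$ gives the sum $-1/t$. It is
therefore essential that $\mu$ be a form of degree $j-1$.

\section{Algorithms}\label{s:alg}

\subsection{Notations and subroutines}

From now on $G_1,\dots,G_c,H$ and the entries of $F$ have rational
coefficients and degree at most $d\ge1$, and are the outputs of a circuit
of size $L\ge1$. We assume $p\le s$, since otherwise $Z=V$. Generic
parameters are rational. We use four known procedures.

\begin{enumerate}
\item[(A)] \cite[Theorem~1]{GLS01} A geometric resolution of the
intersection of $V$ with $r$ generic hyperplanes can be computed, with
bounded error probability, in time $L(nd)^{O(1)}\delta_G^2$.

\item[(B)] \cite[Theorem~18]{BGHLMS15} Let $F'$ be a polynomial
$(p\times s')$-matrix, with $s'\ge p+r$, subject to the same bounds $d$ and
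$L$. Let $a\in\Q^{(s'-p)\times s'}$ be generic and let $a_i$ consist of its
first $s'-p-i+1$ rows. For $1\le i\le r$ put
\[
W(a_i):=\Big\{x\in V\ \Big|\ \rk F'(x)=p,\
\rk\begin{bmatrix}F'(x)\\a_i\end{bmatrix}<s'-i+1\Big\}.
\]
If $\delta'$ bounds $\delta_G$ and the degrees of the $W(a_i)$, then a
geometric resolution of the finite, possibly empty, set $W(a_r)$ can be
computed, with bounded error probability, in time
$L(s'nd)^{O(1)}\delta'^{\,2}$.

\item[(C)] \cite[Section~4]{GLS01} Consider a square system in $k$ unknowns
over $\Q[t]$, given by a circuit of size $L'$. Suppose we have a geometric
resolution of $\nu$ of its solutions at $t=1$, whose parameter is one of
the unknowns, and that the Jacobian matrix is invertible at these
solutions. Then the resolution can be lifted modulo $(t-1)^e$ in time
$L'k^{O(1)}\softO(\nu e)$.

\item[(D)] \cite{Rou99} Given a geometric resolution of $\nu$ points of
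$\A^k$ and an element of $\Q[T]/(\Pi)$ which separates them, the resolution
having this element as parameter is obtained from traces in time
$\softO(k\nu^2)$.
\end{enumerate}

\subsection{Locating the poles}

The series of Corollary~\ref{c:crit} cannot be expanded one point at a
time within our budget. The following lemma treats all points together.

Let $\chi\in\Q[[t]][T]$ be monic. For a root $\tau\in\C$ of $\chi(0,T)$,
Hensel's lemma gives a monic factor $\chi_\tau\in\cO[T]$ of $\chi$ such
that $\chi_\tau(0,T)$ is the largest power of $T-\tau$ dividing
$\chi(0,T)$.

\begin{lemma}\label{l:poles}
Let $\chi,\psi\in\Q[[t]][T]$ be given modulo $t^e$, with $\chi$ monic of
degree $\nu$ and $\deg\psi<\nu$. In time $\softO(\nu e)$ one can compute
the product of the $\chi_\tau(0,T)$ over those roots $\tau$ for which
$\psi$ lies in the ideal $(t^e,\chi_\tau)$.
\end{lemma}
\begin{proof}
Write $\chi_0:=\chi(0,T)$ and $\psi_0:=\psi(0,T)$. If $e=1$, the roots to
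be discarded are those of $g:=\chi_0/\gcd(\chi_0,\psi_0)$. The answer is
$\chi_0/\gcd(\chi_0,\,g^\nu\bmod\chi_0)$, which is found in time
$\softO(\nu)$.

If $e>1$, let $e':=\lceil e/2\rceil$ and solve the problem modulo $t^{e'}$.
The answer is a factor of $\chi_0$ coprime to its cofactor. Lift it to a
monic factor $\tilde\chi$ of $\chi$ modulo $t^e$. By the Chinese remainder
theorem, the remainder of $\psi$ modulo $\tilde\chi$ has the form
$t^{e'}\tilde\psi$. For a root $\tau$ of $\tilde\chi(0,T)$, we have
$\psi\in(t^e,\chi_\tau)$ if, and only if,
$\tilde\psi\in(t^{e-e'},\chi_\tau)$. It remains to solve the problem for
$(\tilde\chi,\tilde\psi)$ modulo $t^{e-e'}$.

Apart from the two recursive calls the cost is $\softO(\nu e)$. The
recursion has depth $O(\log e)$, and the precisions on each level add up to
at most $e$.
\end{proof}

\subsection{The main algorithm}

Fix $1\le j\le r$. Let $X$ and $M$ be as in Lemma~\ref{l:slice}, and keep
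the notations of Subsection~\ref{ss:curve}. The entries of $M$ and the
equations of $X$ are computed by a circuit of size $L+(sn)^{O(1)}$.

\begin{lemma}\label{l:start}
For generic $A$, a geometric resolution of $Z_1$ can be computed, with
bounded error probability, in time $L(snd)^{O(1)}\delta^2$.
\end{lemma}
\begin{proof}
Apply (B) to $X$ and $F':=[\,M\mid I_p\,]$, so that $s'=q+p\ge p+j$. This
matrix has rank $p$ everywhere. Let the columns of
$\left[\begin{smallmatrix}B'\\-A'\end{smallmatrix}\right]$ be a basis of
$\ker a_i$, which is a generic subspace of dimension $p+i-1$. Then
\[
W(a_i)=\{x\in X\mid\rk(M(x)B'-A')<p\}.
\]
Its degree is $\delta_i(X,M)$, which is at most $\delta$ by
Lemma~\ref{l:slice}.

The matrix $a_j$ has $p$ rows. Write $a_j=[\,A_1\mid A_2\,]$ with $A_2$
square, and put $A:=A_2^{-1}A_1$. Then $A$ is generic, and for $i=j$ we may
take $B'=I_q$ and $A'=A$. Hence $W(a_j)=Z_1$.
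\end{proof}

\begin{proposition}\label{p:isolated}
For generic $\ell$ and $u$, a geometric resolution of the set of isolated
points of $Z_0$ can be computed from a geometric resolution of $Z_1$,
deterministically, in time $L(snd)^{O(1)}\delta^2$.
\end{proposition}
\begin{proof}
If $Z_1$ is empty, then $Z_0$ has no isolated point by
Theorem~\ref{t:crit}. Assume $\nu\geq1$.

A branch is either unbounded or tends to a point of $\A^n$, which we call a
\emph{limit point}. We extend the notation $\Sigma_P$ to all limit points
$P$ and put $m_P:=\#\Sigma_P$. A limit point lies in $Z_0$ if, and only if,
$H$ does not vanish at it. By Theorem~\ref{t:crit}, every isolated point of
$Z_0$ is a limit point.

Since $\ell$ and $u$ are generic, Corollary~\ref{c:crit} applies, and we
may assume the following:
\begin{itemize}
\item $\lambda\ell\ne0$ for the kernel vectors at the points of $Z_1$;
\item $u$ takes distinct nonzero values on $Z_1$, and also on the set of
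limit points;
\item $\ord u(Q)=\min_i\ord x_i(Q)$ for every unbounded branch $Q$.
\end{itemize}
Put $v:=1/u$. Then $v$ and the functions $x_iv$ are bounded on all
branches, and $v$ tends to zero exactly on the unbounded ones. For a
rational function $\varphi$ on $\Gamma$ defined over $\Q$, consider the
polynomials of $\Q(t)[T]$
\[
\chi:=\prod_{Q\in\Sigma}(T-v(Q)),\qquad
\chi[\varphi]:=\sum_{Q\in\Sigma}\varphi(Q)\prod_{Q'\ne Q}(T-v(Q')).
\]
We shall need $\chi[\varphi]$ for $\varphi=x_1v,\dots,x_nv$ and
$\varphi=1/\cJ$.

\medskip\noindent
\emph{Degree bounds.} Expand the branches at any point of the projective
$t$-line. The pole order there of a coefficient of $\chi[\varphi]$ is at
most the sum, over all branches, of the pole orders of $v$ and of
$\varphi$. Summing over the line, the coefficient is a rational function of
degree at most $h(v)+h(\varphi)$, with $h$ as in the proof of
Lemma~\ref{l:curve}. The coefficients of $\chi$ have degree at most $h(v)$.
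Moreover, $h(\varphi)\le k\deg\Gamma$ if $\varphi$ is a quotient of
polynomials of degree at most $k$ in $(t,x)$.

On $\Gamma$, the vector $\lambda$ of \eqref{e:lagrange} is the last row of
the inverse of the matrix formed by the first $p-1$ columns of $M-tA$ and
by $\ell$. This matrix is invertible at the points of $Z_1$, by the choice
of $U$ and $\ell$. Thus the entries of $\lambda$ are quotients of
polynomials of degree at most $pd$, with a common denominator. As $\cJ$ has
degree at most $(n+p)d$ in $(t,x,\lambda)$, the function $1/\cJ$ is a
quotient of polynomials of degree at most $k:=(n+p)d(pd+1)$ in $(t,x)$.
Lemmas~\ref{l:slice} and~\ref{l:curve} give $\deg\Gamma\le(p+1)\delta$. So
all the coefficients that we need have degree at most
\[
N:=(k+1)(p+1)\delta .
\]

\medskip\noindent
\emph{Step 1: computing the curve.} Compute $\lambda$ and $v$ on $Z_1$,
using a division-free determinant algorithm in $\Q[T]/(\Pi)$. By (D), make
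$v$ the parameter. The system \eqref{e:lagrange}, together with the
equation $vu(x)=1$, has an invertible Jacobian matrix at these points,
because they are simple. Apply (C) with $e=2N+1$. We obtain $\chi$, and the
coordinates $x,\lambda$ as polynomials in $T$ modulo $\chi$, at precision
$(t-1)^{2N+1}$.

Evaluate the functions $\varphi$ in this algebra, inverting $\cJ$ by Newton
iteration. Then $\chi[\varphi]$ is the remainder of
$\varphi\cdot\partial\chi/\partial T$ modulo $\chi$. Recover each
coefficient of $\chi$ and of the $\chi[\varphi]$ as an element of $\Q(t)$
by Pad\'e approximation. This step takes time
$L(snd)^{O(1)}\softO(\nu^2+\nu N)$.

\medskip\noindent
\emph{Step 2: discarding the points which are not isolated.} The
polynomials $\chi$ and $\psi:=t^N\chi[1/\cJ]$ have no pole at $t=0$. Expand
them modulo $t^N$ and apply Lemma~\ref{l:poles} with $e=N$. Let $\Pi_1$ be
the squarefree part of the result, with the factor $T$ removed if present.
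This takes time $\softO(\nu N)$.

The nonzero roots of $\chi_0:=\chi(0,T)$ are the numbers $\tau=v(P)$, where
$P$ is a limit point, and $\chi_\tau=\prod_{Q\in\Sigma_P}(T-v(Q))$. We
claim that, for a limit point $P\in Z_0$, we have $\Pi_1(v(P))=0$ if, and
only if, $P$ is isolated. Put
\[
\psi_\tau:=\sum_{Q\in\Sigma_P}\frac1{\cJ_Q}\,\frac{\chi_\tau}{T-v(Q)}
\ \in\ \C((t))[T].
\]
Then $\chi[1/\cJ]\equiv(\chi/\chi_\tau)\,\psi_\tau$ modulo $\chi_\tau$, and
$\chi/\chi_\tau$ is a unit of $\cO[T]/(\chi_\tau)$. Hence
$\psi\in(t^N,\chi_\tau)$ if, and only if, $\psi_\tau\in\cO[T]$. At
$T=\infty$ we have the expansion
\[
\frac{\psi_\tau}{\chi_\tau}=\sum_{i\ge0}
\Big(\sum_{Q\in\Sigma_P}\frac{v(Q)^i}{\cJ_Q}\Big)T^{-i-1}.
\]
As $\chi_\tau\in\cO[T]$ is monic, $\psi_\tau$ lies in $\cO[T]$ exactly when
all the inner sums lie in $\cO$. Finally, both $v$ and $u=1/v$ satisfy
monic equations over $\cO$ on $\Sigma_P$, so each is a polynomial in the
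other with coefficients in $\cO$. The condition is therefore equivalent to
that of Corollary~\ref{c:crit}, and the claim follows.

\medskip\noindent
\emph{Step 3: coordinates.} At $t=0$ we have, for some constants $c_i$,
\[
\frac{\chi_0'}{\chi_0}=\frac{c_0}{T}+\sum_P\frac{m_P}{T-v(P)},\qquad
\frac{\chi[x_iv](0,T)}{\chi_0}
=\frac{c_i}{T}+\sum_P\frac{m_P\,x_i(P)\,v(P)}{T-v(P)},
\]
where $P$ runs over the limit points. All poles are simple, so
$g:=\gcd(\chi_0,\chi_0')$ divides both numerators. Comparing residues shows
that $x_i(P)$ is the value at $v(P)$ of
\[
R_i:=\frac{\chi[x_iv](0,T)/g}{T\,\chi_0'/g}\ \bmod\ \Pi_1 .
\]
Divide $\Pi_1$ by its greatest common divisor with
$H(R_1,\dots,R_n)\bmod\Pi_1$, and reduce the $R_i$ accordingly. The result
is a geometric resolution of the set of isolated points of $Z_0$. This step
takes time $(L+n)\softO(\nu)$.

Since $\nu\le\delta$, $N=(snd)^{O(1)}\delta$ and
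$\log\delta=(snd)^{O(1)}$, the total time is as stated.
\end{proof}

\begin{theorem}\label{t:main}
Let $G_1,\dots,G_c,H$ and the entries of the $(p\times s)$-matrix $F$, with
$p\le s$, be polynomials of $\Q[X_1,\dots,X_n]$ of degree at most $d$,
given by a circuit of size $L$. Suppose that $G_1,\dots,G_c$ is a reduced
regular sequence outside $\{H=0\}$ which defines a smooth variety $V$ of
dimension $r$. Let $\delta$ be the degree of this input, and let
$Z=\{x\in V\mid\rk F(x)<p\}$.

There is a probabilistic algorithm, depending on $(sn)^{O(1)}$ auxiliary
parameters, with the following property. For generic parameters it returns,
with bounded error probability and in time
\[
L(snd)^{O(1)}\delta^2,
\]
geometric resolutions of $Z^{(j)}\cap\Lambda_j$ for all $0\le j\le r$,
where $\Lambda_j$ is a generic affine subspace of codimension $r-j$.
\end{theorem}
\begin{proof}
For each $j$ choose $\Lambda_j$ and $B$ as in Lemma~\ref{l:slice}. We first
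compute the set $S_j$ of isolated points of
$\{x\in V\cap\Lambda_j\mid\rk F(x)B<p\}$. For $j=0$ this is
$V\cap\Lambda_0$, and we use (A). For $j\ge1$ we use Lemma~\ref{l:start}
and Proposition~\ref{p:isolated}.

By Lemma~\ref{l:slice}, $Z^{(j)}\cap\Lambda_j=S_j\cap Z$. Let
$B''\in\Q^{s\times p}$ be generic. As $S_j$ is finite, one of its points
$x$ lies in $Z$ if, and only if, $\det(F(x)B'')=0$. One evaluation of this
determinant on the resolution and one greatest common divisor extract these
points.

The only steps which can fail for generic parameters are the $r+1$ calls to
(A) and (B). Repeat each of them $O(\log(n+1))$ times, bring the answers to
a common parameter by (D), with $\Pi$ monic, and take the majority. This
keeps the total error probability bounded and does not change the form of
the time bound.
\end{proof}

\begin{remark}
The value of $\delta$ need not be known in advance. In the bound $N$ only
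$\delta_j(V,F)$ and $\delta_{j-1}(V,F)$ are needed. They are the
cardinalities of the sets returned by (A) and (B) for the indices $j$ and
$j-1$.
\end{remark}

\begin{remark}
The output consists of generic fibers. We do not compute Chow forms, nor
the deflation data which \cite{Lec03} uses to lift fibers of multiple
components. We do not estimate the degrees of the sets of non-generic
parameters, nor the bit size of the rational numbers that occur.
\end{remark}

\section{Applications}\label{s:app}

\subsection{Polynomial systems}

Let $f_1,\dots,f_s$ have degrees $d_1\ge\dots\ge d_s\ge1$, and let $d$
bound $d_1$ and $\deg H$. Take $V=\{H\ne0\}$ and $F=[\,f_1,\dots,f_s\,]$.
Let $g_1,g_2,\dots$ be generic linear combinations of $f_1,\dots,f_s$, and
put
\[
\delta_{\rm geo}:=\max_{0\le k<n}\deg\{g_1=\dots=g_k=0\}_H .
\]
This is a geometric degree of the kind used in \cite{JKSS04}. It takes no
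account of multiplicities.

\begin{corollary}\label{c:systems}
Let $f_1,\dots,f_s,H$ be given by a circuit of size $L$. The
equidimensional decomposition of $\{f_1=\dots=f_s=0\}_H$ can be computed,
in the sense of Theorem~\ref{t:main}, in time
\[
L(snd)^{O(1)}\min\{\delta_{\rm geo},\ d_1\cdots d_{\min(n,s)}\}^2 .
\]
\end{corollary}
\begin{proof}
Here $\delta_G=\delta_0(V,F)=1$. For $j\ge1$, the number $\delta_j(V,F)$
counts the solutions of $FB=A$ in $V\cap\Lambda$, where $B$ has $j$
columns. If $j>s$ there are none. Otherwise we may apply invertible column
operations to $B$ and $A$ simultaneously.

If we make $B$ lower triangular, the $k$-th equation has degree at most
$d_k$, so $\delta_j(V,F)\le d_1\cdots d_j$. If instead we make
$A=[\,0,\dots,0,1\,]$, the system becomes $g_1=\dots=g_{j-1}=0$, $g_j=1$,
and the B\'ezout inequality gives $\delta_j(V,F)\le d\,\delta_{\rm geo}$.
\end{proof}

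In terms of $n$ and $d$ alone the cost is $L(snd)^{O(1)}d^{2n}$, while the
bound of \cite{Lec03} gives $L(snd)^{O(1)}d^{3n}$. The intrinsic degree of
\cite{Lec03} is attached to the equations in their given order and counts
multiplicities. We claim no inequality between it and $\delta_{\rm geo}$.

\subsection{Determinantal systems}

Let $H=1$, $r\ge1$ and $s=p+r-1$, so that $Z$ has expected dimension zero.
Let $\alpha_1,\dots,\alpha_p\ge1$ bound the degrees in the rows of $F$, and
let $\beta_1\ge\dots\ge\beta_s\ge1$ bound the degrees in its columns.
Denote by $E_i$ and $S_i$ the elementary and the complete symmetric
polynomials of degree $i$, and put
\[
C:=\deg G_1\cdots\deg G_c\cdot
\min\{E_r(\beta_1,\dots,\beta_s),\ S_r(\alpha_1,\dots,\alpha_p)\}.
\]
By \cite[Theorem~1]{HSSV21}, the number of isolated points of any
determinantal system of expected dimension zero is at most the quantity $C$
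formed from its degrees.

\begin{corollary}\label{c:det}
Under the assumptions of Theorem~\ref{t:main}, all isolated points of $Z$,
simple or not, can be computed in time $L(snd)^{O(1)}C^2$.
\end{corollary}
\begin{proof}
The isolated points form the set $Z^{(r)}$, so it suffices to show that
$\delta\le C$. Both $\delta_G$ and $\delta_0(V,F)$ are at most
$\deg G_1\cdots\deg G_c$.

Let $1\le i\le r$. After column operations which make $B$ lower triangular,
the $k$-th column of $FB-A$ has degree at most $\beta_k$ and its $k$-th row
has degree at most $\alpha_k$. The theorem just quoted, applied on
$V\cap\Lambda$, gives
\[
\delta_i(V,F)\le\deg G_1\cdots\deg G_c\cdot
\min\{E_i(\beta_1,\dots,\beta_{p+i-1}),\ S_i(\alpha_1,\dots,\alpha_p)\}.
\]
Multiplication by $\beta_{p+i}\cdots\beta_s$ maps the monomials of this
$E_i$ injectively to monomials of $E_r$. Multiplication by $\alpha_1^{r-i}$
does the same for $S_i$ and $S_r$. Hence $\delta_i(V,F)\le C$.
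\end{proof}

The bounds of \cite[Theorem~2]{HSSV21} for this task contain the factor
$\binom{s}{p}C^6$, and hold for arbitrary $G_1,\dots,G_c$.
Corollary~\ref{c:det} improves them whenever $G_1,\dots,G_c$ is a reduced
regular sequence defining a smooth variety, in particular when $c=0$. This
covers the isolated critical points of an arbitrary polynomial $f$ on such
a variety, for which $F$ is the Jacobian matrix of $(G_1,\dots,G_c,f)$.

\end{document}
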